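\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Dsg}{\mathsf{D_{sg}}}
\newcommand{\level}{\mathsf{level}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
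\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{intro}
\newtheorem{introthm}[intro]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title[Differential operators of all orders]{Resolutions of differential operators of all orders for a quasi-homogeneous surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a quasi-homogeneous isolated surface singularity in three-space over a field of characteristic zero, other than a rational double point. For every $i$ we give a minimal generating set and the minimal free resolution of the module of differential operators on $R$ of order at most $i$. Diethorn, Jeffries, Miller, Packauskas, Pollitz, Rahmati and Vassiliadou did this for $i=2,3$ in the standard graded case. We show that the order filtration splits, that the generators come from Rankin--Cohen brackets with the coordinates, and that all the matrix factorizations come from a single one of size four over a power series ring. When $R$ has multiplicity $e\geqslant 3$, the level of the module with respect to the residue field in the singularity category is exactly $\min\{i,e-1,3\}$.
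\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated algebra over a field $k$ of characteristic zero. Its differential operators form a ring $D_{R|k}$, filtered by the finitely generated $R$-modules $D^i_{R|k}$ of operators of order at most $i$. If $R$ is smooth, these modules are projective and the ring is generated by functions and derivations. Both statements can fail at a singular point. There are few singular rings for which one can list the operators of every order together with their relations.

The basic examples are cones over curves. Bernstein, Gel'fand and Gel'fand \cite{BGG} showed that the ring of operators on the cubic cone is not finitely generated. Vigu\'e \cite{Vigue} extended this to $R=k[x,y,z]/(f)$, where $f$ defines a smooth plane curve of degree $d\geqslant3$; see Levasseur \cite{Levasseur} for more general graded surfaces. The method of \cite{BGG,Vigue} is sheaf cohomology. The resolution of the module of derivations goes back to Herzog and Martsinkovsky \cite{HM}.

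The closest earlier work is that of Diethorn, Jeffries, Miller, Packauskas, Pollitz, Rahmati and Vassiliadou \cite{DJ}. For Vigu\'e's rings they found explicit minimal generators and minimal free resolutions of $D^2_{R|k}$ and $D^3_{R|k}$. They also conjectured the shape of the matrix factorizations in higher orders \cite[\S1.1.1]{DJ} and posed two questions \cite[\S5.4]{DJ}, on symbols and on levels. We know of no later result for orders greater than three.

Here we treat all orders, and we allow $f$ to be homogeneous of degree $d$ for arbitrary positive weights $w_1,w_2,w_3$. Set $b=(d-w_1-w_2-w_3)/2$ and
\[
(u)_n\coloneqq u(u+b)\cdots(u+(n-1)b),\qquad (u)_0\coloneqq1 .
\]
Let $\E$ be the Euler derivation. In the standard graded case, put
\[
h=\frac{f_z\partial_y-f_y\partial_z}{x}\qquad\text{and}\qquad \phi=\frac{f_{yy}f_{zz}-f_{yz}^2}{2(d-1)x^2}\,;
\]
for other weights see \ref{c:charts} and Lemma~\ref{l:phi}. Define operators by
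\begin{equation}\label{e:P}
\cP_0=1,\qquad \cP_1=h,\qquad \cP_{n+1}=h\circ\cP_n+n\phi\,\cP_{n-1}\circ(\E+(n-1)b),
\end{equation}
and, for $g\in R$ homogeneous of degree $m>0$, by
\begin{equation}\label{e:Z}
\Z_{n,g}=\sum_{r=0}^n(-1)^r\binom nr\frac{\cP_r(g)}{(m)_r}\;\cP_{n-r}\circ(\E+(n-r)b)_r .
\end{equation}
The apparent poles of $\Z_{n,g}$ along $x=0$ cancel. Our main result is contained in Theorems~\ref{t:resolution} and~\ref{t:generators}.

\begin{introthm}\label{i:main}
Let $R=k[x,y,z]/(f)$ be an isolated singularity, where $k$ has characteristic zero and $f\in(x,y,z)^3$ is homogeneous for some positive weights. For every $i\geqslant1$, the $N=(i+1)(3i+2)/2$ operators
\[
\E^r\quad(0\leqslant r\leqslant i)\qquad\text{and}\qquad
\E^r\Z_{n,x},\ \ \E^r\Z_{n,y},\ \ \E^r\Z_{n,z}\quad(n\geqslant1,\ r\geqslant0,\ r+n\leqslant i)
\]
minimally generate $D^i_{R|k}$. Its minimal graded free resolution is
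\[
\cdots\xra{\ \varphi\ }R^{N-1}\xra{\ \psi\ }R^{N-1}\xra{\ \varphi\ }R^{N-1}\xra{\left[\begin{smallmatrix}0\\ \psi\end{smallmatrix}\right]}R^N\to D^i_{R|k}\to0,
\]
where $\psi=\bigoplus_{l=1}^iM_1(l)$ and $\varphi=\bigoplus_{l=1}^iM_2(l)$, for the square matrices of size $3l+1$ in Section~\ref{s:glossary}.
\end{introthm}

For $n=1,2,3$ and the standard grading, $\Z_{n,x}$ is the operator called $\mathcal H_{yz}$, $\mathcal A_x$, $\Z_x$, respectively, in \cite{DJ}. The graded Betti numbers are in Corollary~\ref{c:betti}. Double points that are not rational are covered as well, after an explicit cancellation; see Remark~\ref{r:double}.

Set $S_i=\Hom_R(\Sym^i\Omega_{R|k},R)$, the module denoted $\ker J_{i,i-1}$ in \cite{DJ}. The first question of \cite{DJ} is whether the symbol map $D^i_{R|k}\to S_i$ is onto for every $i$. Theorem~\ref{t:split} gives more.

\begin{introthm}\label{i:split}
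For $R$ as in Theorem~\ref{i:main}, every symbol sequence $0\to D^{i-1}_{R|k}\to D^i_{R|k}\to S_i\to0$ is split exact. Hence $D^i_{R|k}\cong S_0\oplus\dots\oplus S_i$ as graded $R$-modules.
\end{introthm}

The second question is whether the levels of $S_i$ and $D^i_{R|k}$ with respect to $k$ in the singularity category are at most $i$ and $i(i+1)/2$, respectively. The general bound of \cite[Proposition~4.11]{BFK} does not depend on $i$, but it grows with $d$. Theorem~\ref{t:level} gives the exact values.

\begin{introthm}\label{i:level}
Let $R$ be as in Theorem~\ref{i:main}, of multiplicity $e$. For every $i\geqslant1$,
\[
\level^k_{\Dsg(R)}(D^i_{R|k})=\level^k_{\Dsg(R)}(S_i)=\min\{i,\,e-1,\,3\}.
\]
\end{introthm}

The question on levels is posed in \cite{DJ} for arbitrary isolated hypersurface singularities. We make no claim about levels for double points, and none about rings that are ungraded or of other dimensions.

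\subsection{Methods}

\subsubsection{Generators from generating series}
Modulo $t^{i+1}$, sections of a certain line bundle over the power series in $t$ on the punctured spectrum of $R$ are the same as elements of $S_i$. We construct three such sections, lifting the coordinates, and they serve for all orders at once.

The formulas are borrowed from modular forms. The recursion \eqref{e:P} is Zagier's recursion for canonical Rankin--Cohen algebras \cite{Zagier}, our sections are Cohen--Kuznetsov series, and $\Z_{n,g}$ is a multiple of the $n$th Rankin--Cohen bracket with $g$. The splitting is analogous to the equivariant lifting of symbols in \cite{CMZ}. Our description of $S_i$ parallels Ouled Azaiez's description of quasimodular forms for cocompact groups \cite{OA}. We prove what we need algebraically, which includes the case $b=0$.

\subsubsection{Matrix factorizations from a deformed Koszul factorization}
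We deform the Koszul factorization of $f$ to a factorization $(A,B)$ of size four over $k[x,y,z][[t]]$. Its reduction modulo $t^i$ represents $S_i$. We give two such deformations. One is built from brackets of the coordinates and matches the operators above. The other is built from the Hessian by a polynomial recursion and has the shape conjectured in \cite{DJ}; see Remark~\ref{r:conjecture}. For plane cubics, Buchweitz and Pavlov \cite{BP} gave related block triangular factorizations for bundles of rank two. The levels are read off from the Hessian deformation, using a form of the ghost lemma and a residue pairing in the spirit of \cite{DM}.

\subsection{Convention}
For a power series $c$ in $t$, possibly with vector or matrix coefficients, $c_n$ is the coefficient of $t^n$. The indices $p,q$ range over $\{1,2,3\}$. A superscript $p$ refers to the open set $x_p\neq0$.

\subsection{Outline}
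Section~\ref{s:background} fixes the setting, and Section~\ref{s:glossary} lists the matrices. Theorems~\ref{i:main} and~\ref{i:split} are proved in Section~\ref{s:main}, and Theorem~\ref{i:level} in Section~\ref{s:levels}. Appendix~\ref{s:identities} contains a few identities.

\section{Background}\label{s:background}

\subsection{Differential operators and their symbols}

\begin{notation}\label{n:main}
Let $k$ be a field of characteristic zero and $Q=k[x_1,x_2,x_3]=k[x,y,z]$, with $\deg x_p=w_p>0$. Let $\m$ be the ideal generated by the variables, in $Q$ or in $R$. Fix $f\in\m^2$ homogeneous of degree $d$ such that $R=Q/(f)$ is an isolated singularity; thus $R$ is a normal domain. Let $e$ be its multiplicity, and set
\[
a=d-w_1-w_2-w_3=2b,\qquad X_p=w_px_p,\qquad \X=(X_1,X_2,X_3)^T,\qquad F=d\cdot f=\X^T\nabla f .
\]
We assume $a\geqslant0$, which excludes exactly the rational double points \cite{Watanabe}. The variable $t$ has degree $-a$. For a column vector $\bu=(u_1,u_2,u_3)^T$, write
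\[
[\bu]=\begin{bmatrix}0&-u_3&u_2\\u_3&0&-u_1\\-u_2&u_1&0\end{bmatrix}.
\]
\end{notation}

\begin{chunk}\label{c:weights}
If $e\geqslant3$, then $a\geqslant0$ is automatic and $d>2w_p$ for all $p$. Indeed, suppose $w_1$ is the largest weight. Since $f\notin(x_2,x_3)^2$, it contains a monomial $x_1^nx_q$, necessarily with $n\geqslant2$. So $d\geqslant2w_1+w_q$.

If $e=2$, then $a\geqslant0$ gives $w_p+w_q<d$ for $p\neq q$. After renumbering, the quadratic part of $f$ is then a multiple of $x_1^2$, and $w_2,w_3<w_1=d/2$.
\end{chunk}

\begin{chunk}\label{c:symbols}
The module $S_i$ is reflexive, so $S_i=\bigcap_p(S_i)_{x_p}$; likewise $R=\bigcap_pR_{x_p}$. Since $R_{x_p}$ is smooth, $(S_i)_{x_p}=\Sym^i\Der_k(R_{x_p})$. The symbol map $D^i_{R|k}\to S_i$ has kernel $D^{i-1}_{R|k}$. An operator of order at most $i$ on the fraction field of $R$ that preserves each $R_{x_p}$ preserves $R$, and so lies in $D^i_{R|k}$.
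\end{chunk}

\begin{chunk}\label{c:charts}
Put $\{g,g'\}=\det(\nabla f,\nabla g,\nabla g')$, so that $\{x_q,x_p\}=[\nabla f]_{pq}$. Consider the derivations
\[
\E=\sum_pX_p\partial_{x_p}\qquad\text{and}\qquad h_p=X_p^{-1}\{x_p,-\}
\]
of $R_{x_p}$, of degrees $0$ and $a$. We have
\[
\{g,g'\}=\E(g)h_p(g')-h_p(g)\E(g'),
\]
because alternating biderivations of the fraction field form a one-dimensional space and the two sides agree for $g=x_p$. The partial derivatives of $f$ generate the unit ideal of $R_{x_p}$, so $\E,h_p$ is a basis of $\Der_k(R_{x_p})$. Moreover $\E\wedge(h_q-h_p)=0$, and evaluation at $x_p$ gives
\[
h_q=h_p+\eta_{pq}\E,\qquad \eta_{pq}=\frac{[\nabla f]_{pq}}{X_pX_q}.
\]
We write $\theta$ and $\xi_p$ for the symbols of $\E$ and $h_p$.
\end{chunk}

\begin{chunk}\label{c:cocycles}
A \emph{cocycle} is a family $c_{pq}\in R_{x_px_q}$ with $c_{pq}+c_{qr}=c_{pr}$. It is a \emph{coboundary} if $c_{pq}=r_p-r_q$ with $r_p\in R_{x_p}$. Cocycles modulo coboundaries form $\hh^2_\m(R)$, which is the graded dual of $R(a)$. This module vanishes in degrees greater than $a$ and is one-dimensional in degree $a$. By the next lemma, $\eta$ spans it in degree $a$.
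\end{chunk}

\begin{lemma}\label{l:nonzero}
Suppose $\g\in Q^3$ has homogeneous entries of degrees $d-w_p$, and $\X^T\g=F$. Then the family $[\g]_{pq}/(X_pX_q)$ is not a coboundary.
\end{lemma}

\begin{proof}
Suppose it equals $r_p-r_q$, where we may take $r_p$ homogeneous of degree $a$. Then $s_q\coloneqq X_qr_q=X_qr_p-[\g]_{pq}/X_p$ lies in every $R_{x_p}$, hence in $R$. So $[\g]_{pq}=s_pX_q-X_ps_q$ in $R$. For $p\ne q$ this equation has degree less than $d$, so it holds in $Q$ for homogeneous lifts of the $s_p$. Thus $\g$ is a cross product with $\X$, which gives the contradiction $F=\X^T\g=0$.
\end{proof}

\subsection{Matrix factorizations and levels}

\begin{chunk}\label{c:mf}
We regard a matrix factorization of $F$ as a $\mathbb Z/2$-graded finite free $Q$-module with an odd endomorphism $\delta$ such that $\delta^2=F$. Its reduction modulo $f$ is an exact two-periodic complex \cite{Eisenbud}. Taking cokernels identifies the homotopy category of matrix factorizations with the singularity category $\Dsg(R)$ \cite{Buchweitz,Orlov}.

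A nonzero object has level one with respect to $k$ if it is a retract of a finite sum of shifts of $k$. An object has level at most $n$ if it is a retract of an extension of an object of level at most one by an object of level at most $n-1$; see \cite{ABIM}. We abbreviate $\level^k_{\Dsg(R)}$ to $\level$.
\end{chunk}

\begin{chunk}\label{c:koszul}
Let $\K_1$ be the exterior algebra $K=\bigwedge Q^3$ with differential $\iota+(\g\wedge-)$, where $\iota$ is contraction with $\X$ and $\X^T\g=F$. It represents $k$. For each factorization $P$, the augmentation induces a quasi-isomorphism $\Hom_Q(P,\K_1)\to\Hom_Q(P,k)$; see \cite{Dyckerhoff}.

If $G$ is a bounded complex of finite free $Q$-modules and $M$ is a factorization, then $G\otimes M$ is a factorization. We use the following fact:
\begin{equation}\label{e:loewy}
\text{if $G$ resolves a module killed by $\m^n$, then }\level(G\otimes M)\leqslant n .
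\end{equation}
To see this, filter the module to reduce to the case where $G$ resolves $k$. Then $\hh\Hom(P,G\otimes M)=\hh\Hom(P,k\otimes M)$, naturally in $P$. The complex $k\otimes M$ is homotopy equivalent to a sum of shifts of $k$. By Yoneda's lemma, $G\otimes M$ is therefore a sum of shifts of $\K_1$.
\end{chunk}

\section{Glossary of matrices}\label{s:glossary}

\subsection{Matrices attached to an admissible series}

\begin{definition}\label{d:admissible}
A $3\times3$ matrix $\Psi$ over $Q[[t]]$ is \emph{admissible} if
\begin{enumerate}
\item its $(p,q)$ entry is homogeneous of degree $w_p+w_q$;
\item its $2\times2$ minors are divisible by $f$;
\item $\Psi_0=\X\X^T$ and $\Psi_1=[\g_0]$ for a vector $\g_0$ with $\X^T\g_0=F$.
\end{enumerate}
For such a matrix, set
\[
A=\begin{bmatrix}(\Psi-\Psi_0)/t&\X\\ \X^T&-t\end{bmatrix}\qquad\text{and}\qquad
B=FA^{-1}\eqqcolon\begin{bmatrix}\Phi&\g\\ \bar\g^T&\rho\end{bmatrix}.
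\]
Proposition~\ref{p:mf} shows that $B$ has entries in $Q[[t]]$. Its coefficients are given by
\[
B_0=\begin{bmatrix}-[\X]&\g_0\\ \g_0^T&0\end{bmatrix},\qquad B_n=-\frac1F\,B_0\sum_{s=1}^nA_sB_{n-s}.
\]
For $i\geqslant1$, define square matrices of size $3i+1$, with zeros in the blank positions:
\[
M_1(i)=\begin{bmatrix}
\g_0&\Phi_0\\
\g_1&\Phi_1&\Phi_0\\
\vdots&\vdots&\ddots&\ddots\\
\g_{i-1}&\Phi_{i-1}&\cdots&\Phi_1&\Phi_0\\
\rho_{i-1}&\bar\g_{i-1}^T&\cdots&\bar\g_1^T&\bar\g_0^T
\end{bmatrix},\qquad
M_2(i)=\begin{bmatrix}
\X^T\\
\Psi_1&\Psi_0\\
\vdots&\ddots&\ddots\\
\Psi_{i-1}&\cdots&\Psi_1&\Psi_0\\
\Psi_i&\cdots&\Psi_2&\Psi_1&\X
\end{bmatrix}.
\]
\end{definition}

\subsection{Two admissible series}
Admissibility of the following series is checked in Lemma~\ref{l:admissible}.

\begin{chunk}\label{c:bracket}
The \emph{bracket series} has $\Psi_0=\X\X^T$ and $\Psi_1=[\nabla f]$. For $n\geqslant2$, the $(p,q)$ entry of $\Psi_n$ is any homogeneous lift to $Q$ of
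\[
\frac{\Z_{n,X_q}(X_p)}{n!\,(w_p)_n}.
\]
\end{chunk}

\begin{chunk}\label{c:hessian}
Assume $e\geqslant3$. For a monomial $g$ of total degree $n\geqslant2$, put
\[
\mathsf h(g)=\frac1{n(n-1)}\left(\frac{\partial^2g}{\partial X_p\partial X_q}\right)_{p,q},
\]
and extend linearly to $\m^2$. Then $\X^T\mathsf h(g)\X=g$. Define a symmetric matrix $H$ over $Q[[t]]$ by
\[
H_0=\mathsf h(F),\qquad H_1=0,\qquad H_n=-\mathsf h\big((\det H)_{n-2}\big)\quad\text{for }n\geqslant2 .
\]
By induction, each $H_n$ has entries in $\m^{e-2}$, and $H_n=0$ for odd $n$. The $(p,q)$ entry of $H$ is homogeneous of degree $d-w_p-w_q$, and
\begin{equation}\label{e:MA}
\X^TH\X+t^2\det H=F .
\end{equation}
The \emph{Hessian series} is $\Psi=\X\X^T+t[H\X]+t^2\adj H$. For this series,
\begin{equation}\label{e:AB}
A=\begin{bmatrix}[H\X]+t\adj H&\X\\ \X^T&-t\end{bmatrix},\qquad
B=\begin{bmatrix}tH-[\X]&H\X\\ (H\X)^T&-t\det H\end{bmatrix}.
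\end{equation}
\end{chunk}

\section{Differential operators of order $i$}\label{s:main}

Throughout this section we use Notation~\ref{n:main}.

\subsection{A set of generators of $S_i$}

\begin{lemma}\label{l:phi}
There are elements $\phi_p\in R_{x_p}$ of degree $2a$ such that
\begin{equation}\label{e:phi}
\phi_p-\phi_q=h_p(\eta_{pq})+b\eta_{pq}^2 .
\end{equation}
For the standard grading one can take $\phi_p=\Delta_{pp}/(2(d-1)x_p^2)$, where $\Delta_{pq}$ denotes a cofactor of the Hessian matrix of $f$.
\end{lemma}

\begin{proof}
We have $h_q(\eta_{qr})=h_p(\eta_{qr})+2b\eta_{pq}\eta_{qr}$, so the right side of \eqref{e:phi} is a cocycle of degree $2a$. If $a>0$, it is a coboundary by \ref{c:cocycles}.

Suppose $a=0$. The $h_p$ agree on elements of degree zero, so they define a vector field on the smooth projective curve $C=\operatorname{Proj}R$. The class of our cocycle is the image of the class of $\eta$ under
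\[
\hh^1(C,\mathcal O_C)\to\hh^1(C,\Omega_C)\to\hh^1(C,\mathcal O_C),
\]
where the first map is exterior differentiation and the second is contraction with the vector field. The first map is zero, since exact differentials have no residues.

For the standard grading, by symmetry it suffices to take $(p,q)=(1,2)$. Then $\eta_{12}=-f_z/(xy)$ and $1+b=(d-1)/2$. By \eqref{e:id3} and \eqref{e:id4},
\[
h_1(\eta_{12})+b\eta_{12}^2=-\frac{\{x,f_z\}}{x^2y}+\frac{(d-1)f_z^2}{2x^2y^2}=\frac1{2(d-1)}\left(\frac{\Delta_{11}}{x^2}-\frac{\Delta_{22}}{y^2}\right).\qedhere
\]
\end{proof}

Fix such $\phi_p$. Let $\cP^p_n$ be the operator on $R_{x_p}$ defined by \eqref{e:P} with $h=h_p$ and $\phi=\phi_p$. It has degree $na$, order $n$, and symbol $\xi_p^n$. For $g\in R$ homogeneous of degree $m>0$, the numbers $(m)_n$ are positive because $b\geqslant0$. So we may set
\[
\tilde g^p(t)=\sum_{n\geqslant0}\frac{\cP^p_n(g)}{n!\,(m)_n}(-t)^n .
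\]

\begin{lemma}\label{l:transform}
We have $\tilde g^p=\exp(t\eta_{pq})\,\tilde g^q$, and
\begin{equation}\label{e:transform}
\cP^q_n=\sum_{s=0}^n\binom ns\eta_{pq}^{n-s}\,\cP^p_s\circ(\E+sb)_{n-s}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G(t)=\tilde g^p(-t)$ and $\eta=\eta_{pq}$, and let derivations of $R$ act on series coefficientwise. The recursion \eqref{e:P} says that $(n+1)(m+nb)G_{n+1}=h_p(G_n)+\phi_pG_{n-1}$. In other words, $G$ is the unique series with constant term $g$ satisfying
\[
(m\partial_t+bt\partial_t^2)G=(h_p+t\phi_p)G .
\]
Since $G_n$ has degree $m+2bn$, we also have $\E G=(m+2bt\partial_t)G$. For $G'=\exp(t\eta)G$ it follows that
\begin{align*}
\exp(-t\eta)(m\partial_t+bt\partial_t^2)G'&=\big(h_p+\eta\E+t\phi_p+bt\eta^2\big)G,\\
\exp(-t\eta)(h_q+t\phi_q)G'&=\big(h_p+\eta\E+th_p(\eta)+2bt\eta^2+t\phi_q\big)G .
\end{align*}
The right sides agree by \eqref{e:phi}. Hence $G'=\tilde g^q(-t)$, which is the first assertion.

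Comparing coefficients shows that the two sides of \eqref{e:transform} agree on $g$, and hence on $\m$. A differential operator on a domain that vanishes on a nonzero ideal is zero: its commutators with functions vanish on that ideal too, so one can induct on the order. This proves \eqref{e:transform}.
\end{proof}

\begin{chunk}
By a \emph{transition function} we mean a family $\gamma_{pq}\in1+tR_{x_px_q}[[t]]$, homogeneous of degree zero, such that $\gamma_{pq}\gamma_{qr}=\gamma_{pr}$ and the coefficient of $t$ in $\gamma$ is not a coboundary. An example is $\exp(t\eta)$. Define
\[
L_i(\gamma)=\Big\{(c^p)\in\prod_pR_{x_p}[t]/(t^{i+1})\ \Big|\ c^p=\gamma_{pq}c^q\Big\}.
\]
This module contains the constant family $t^i$. By Lemma~\ref{l:transform}, $\tilde g\in L_i(\exp(t\eta))$.
\end{chunk}

\begin{lemma}\label{l:L}
Let $\gamma$ be a transition function.
\begin{enumerate}
\item There is an $R$-linear isomorphism $L_i(\gamma)\to S_i$, homogeneous of degree $ia$. For $\gamma=\exp(t\eta)$ it is
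\[
c\longmapsto\sum_{n=0}^ic^p_{i-n}\,\theta^{i-n}\,\frac{\xi_p^n}{n!}.
\]
\item If $v_1,v_2,v_3\in L_i(\gamma)$ have constant terms $X_1,X_2,X_3$, then $L_i(\gamma)$ is generated by the elements $t^jv_q$ with $0\leqslant j<i$ together with $t^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The displayed expression is the coefficient of $t^i$ in $c^p(t\theta)\exp(t\xi_p)$. Every element of $(S_i)_{x_p}$ has this form for a unique $c^p$. Since $\xi_q=\xi_p+\eta_{pq}\theta$, the expressions for $p$ and $q$ agree exactly when $c^p=\exp(t\eta_{pq})c^q$. By \ref{c:symbols}, this settles the case $\gamma=\exp(t\eta)$.

In general, the coefficient of $t^n$ in $\log\gamma$ is a cocycle of degree $na$. By \ref{c:cocycles},
\[
\log\gamma_{pq}=\tau(t)\eta_{pq}+\beta_p-\beta_q .
\]
Here $\beta_p\in tR_{x_p}[[t]]$ has degree zero, and $\tau\in tk[[t]]$ has nonzero linear term and is linear if $a>0$. The map $c^p(t)\mapsto\exp(\beta_p)\,c^p(\tau(t))$ is then an isomorphism from $L_i(\exp(t\eta))$ to $L_i(\gamma)$.

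(2) We induct on $i$, starting from $L_0(\gamma)=R$. For $i\geqslant1$, the constant terms of elements of $L_i(\gamma)$ form a homogeneous ideal of $R$. This ideal is proper, since an element with $c^p=1+r_pt+\cdots$ would make the linear coefficient of $\gamma_{pq}$ equal to $r_p-r_q$. So after subtracting a combination of the $v_q$, any element has constant term zero. It is then $t$ times an element of $L_{i-1}(\gamma)$.
\end{proof}

\subsection{Matrix factorization}

\begin{proposition}\label{p:mf}
If $\Psi$ is admissible, then $(A,B)$ is a matrix factorization of $F$ over $Q[[t]]$. Let $\K_i$ be its reduction modulo $t^i$, regarded as a factorization of size $4i$ over $Q$. Then $(M_2(i),M_1(i))$ is a matrix factorization of $F$, and $\K_i$ is isomorphic to its direct sum with a trivial factorization.
\end{proposition}

\begin{proof}
The element $f$ is prime in $Q[[t]]$. The Schur complement of the entry $-t$ of $A$ is $\Psi/t$, so $A$ has rank two modulo $f$. Therefore $f$ divides $\adj A$ and $f^2$ divides $\det A$. Since $\det A_0=-(\X^T\g_0)^2=-F^2$, the series $\det A/F^2$ is a unit of $Q[[t]]$. So $B=FA^{-1}$ has entries in $Q[[t]]$.

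Modulo $t^i$, apply $A$ to a pair $(\bu,c)$ consisting of a vector and a scalar. The scalar component of the result has coefficients $\X^T\bu_0$ and $\X^T\bu_j-c_{j-1}$ for $1\leqslant j<i$. Thus $A$ modulo $t^i$ contains minus an identity block of size $i-1$. The Schur complement of this block is found by substituting $c_{j-1}=\X^T\bu_j$, and it is $M_2(i)$ acting on $(\bu_0,\dots,\bu_{i-1},c_{i-1})$. The inverse of a Schur complement is the corresponding block of the inverse matrix. That block of $B$ modulo $t^i$ is $M_1(i)$. Row and column operations now split off the identity block.
\end{proof}

\begin{lemma}\label{l:admissible}
The bracket series and the Hessian series are admissible, and \eqref{e:AB} holds.
\end{lemma}

\begin{proof}
Let $\tilde\X^p$ be the column with entries $\tilde X^p_1,\tilde X^p_2,\tilde X^p_3$. By Lemma~\ref{l:transform}, the matrix
\begin{equation}\label{e:gram}
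\tilde\X^p(-t)\,\tilde\X^p(t)^T
\end{equation}
does not depend on $p$, so it has entries in $R[[t]]$. Its first two coefficients are $\X\X^T$ and $[\nabla f]$, by \ref{c:charts}. Expanding the product and using \eqref{e:Z} gives the remaining coefficients listed in \ref{c:bracket}. So the bracket series is a homogeneous lift of the rank one matrix \eqref{e:gram}, and is admissible.

For the Hessian series, \eqref{e:id1}, \eqref{e:id2} and \eqref{e:MA} show that the matrices in \eqref{e:AB} have product $F$ times the identity. They also give $(tH-[\X])\Psi=tF\cdot\mathrm{id}$. The matrix $tH-[\X]$ has rank at least two modulo $f$, as one sees at $t=0$. Hence $\Psi$ has rank at most one modulo $f$. The other conditions follow from \ref{c:hessian}.
\end{proof}

\begin{remark}\label{r:conjecture}
Take the standard grading and the Hessian series. The factorization $\K_i$ consists of $i$ copies of the Koszul factorization, one for each power of $t$. Up to a shift, that factorization is the folding of either Koszul complex used in \cite{DJ}, the one on $x,y,z$ or the one on $f_x,f_y,f_z$. Here $H_0$ is the Hessian matrix of $f$ divided by $d-1$. Up to sign, the copies are joined as follows.
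\begin{itemize}
\item Adjacent copies are joined by $1$, $H_0$, $\adj H_0$ and $\det H_0$.
\item Copies two steps apart are joined by the Koszul matrices on $H_2\X=-\nabla(\det H_0)/(3(d-2))$.
\item Copies three steps apart are joined by $H_2$, $(\adj H)_2$ and $(\det H)_2$.
\end{itemize}
Up to signs and scalars, the first two families are the maps in the diagrams of \cite[\S1.1.1]{DJ}. The third supplies the maps left undetermined there in order four, and \eqref{e:AB} supplies all the later ones.
\end{remark}

\subsection{Resolution of $S_i$}

\begin{proposition}\label{p:resS}
Let $\Psi$ be admissible and $i\geqslant1$. There is a graded free resolution
\[
\cdots\xra{M_2(i)}R^{3i+1}\xra{M_1(i)}R^{3i+1}\xra{M_2(i)}R^{3i+1}\xra{M_1(i)}R^{3i+1}\xra{\ \epsilon\ }S_i\to0,
\]
which is minimal if $e\geqslant3$. For the bracket series, $\epsilon$ sends the basis to the elements $t^j\tilde X_q$ with $0\leqslant j<i$, followed by $t^i$, under the identification $S_i=L_i(\exp(t\eta))$.
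\end{proposition}

\begin{proof}
Over $R_{x_p}[[t]]$, the matrix $\Psi$ has rank one and $\Psi_{pp}$ is a unit. Hence $\Psi=\bar\bv^p(\bv^p)^T$, where $(\bv^p)^T$ is row $p$ divided by $X_p$, and $\bar\bv^p$ is column $p$ multiplied by $X_p/\Psi_{pp}$. Both vectors have constant term $\X$. The rows are proportional, say $\bv^p=\gamma_{pq}\bv^q$, and comparing $p$th entries gives
\[
\gamma_{pq}=1+\frac{[\g_0]_{pq}}{X_pX_q}\,t+\cdots .
\]
So $\gamma$ is a transition function, by Lemma~\ref{l:nonzero}. For the bracket series we instead use the factorization \eqref{e:gram}, with $\bv^p=\tilde\X^p(t)$ and $\gamma=\exp(t\eta)$.

Write an element of $R^{3i+1}$ as $(\bu_0,\dots,\bu_{i-1},c)$, put $\bu=\sum_j\bu_jt^j$, and define
\[
\epsilon(\bu,c)=\bv^T\bu+ct^i\in L_i(\gamma)\cong S_i .
\]
This map is onto, by Lemma~\ref{l:L}. Modulo $t^{i+1}$ we have
\[
\epsilon(\bu,c)^p\,\bar\bv^p=\Psi\bu+ct^i\X .
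\]
Since $\bar\bv^p$ has a unit entry, $\epsilon(\bu,c)$ vanishes exactly when the right side does. The constant term of the right side is $\X(\X^T\bu_0)$, and its other coefficients are the remaining block rows of $M_2(i)$ applied to $(\bu,c)$. As $R$ is a domain, $\ker\epsilon=\ker M_2(i)$. Exactness now follows from Proposition~\ref{p:mf} and \ref{c:mf}.

The entries of the blocks are homogeneous of the following degrees:
\begin{equation}\label{e:degrees}
\Psi_n:\ w_p+w_q+na,\quad\ \Phi_n:\ d-w_p-w_q+(n-1)a,\quad\ \g_n,\bar\g_n:\ d-w_p+na,\quad\ \rho_n:\ d+(n+1)a .
\end{equation}
The block $\Phi_0=-[\X]$ has entries in $\m$. If $e\geqslant3$, all the other degrees are positive by \ref{c:weights}, so the resolution is minimal.
\end{proof}

\subsection{Resolution of $D^i_{R|k}$}

\begin{theorem}\label{t:split}
The left $R_{x_p}$-linear maps
\[
\theta^r\xi_p^n\longmapsto\cP^p_n\circ(\E+nb)_r\qquad(r+n=i)
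\]
glue to a graded $R$-linear section $\Op\colon S_i\to D^i_{R|k}$ of the symbol map. Hence $D^i_{R|k}=\bigoplus_{l=0}^i\Op(S_l)$. For $g\in\m$ homogeneous and $0\leqslant n\leqslant i$,
\begin{equation}\label{e:Op}
\Op(t^{i-n}\tilde g)=\frac1{n!}\,\Z_{n,g}\circ(\E+nb)_{i-n}\qquad\text{and}\qquad\Op(t^i)=(\E)_i .
\end{equation}
In particular, $\Z_{n,g}$ lies in $D^n_{R|k}$ and does not depend on the chart used to define it.
\end{theorem}

\begin{proof}
We have $\theta^r\xi_q^n=\sum_s\binom ns\eta_{pq}^{n-s}\theta^{r+n-s}\xi_p^s$. The map for the chart $p$ sends this element to
\[
\sum_s\binom ns\eta_{pq}^{n-s}\,\cP^p_s\circ(\E+sb)_{n-s}\circ(\E+nb)_r=\cP^q_n\circ(\E+nb)_r,
\]
by \eqref{e:transform}. So the local maps agree on overlaps, and by \ref{c:symbols} they send $S_i$ into $D^i_{R|k}$. Each of them preserves degrees and is a section of the symbol map. The decomposition follows by induction on $i$. Finally, \eqref{e:Op} results from substituting the formula of Lemma~\ref{l:L}(1) and comparing with \eqref{e:Z}.
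\end{proof}

\begin{theorem}\label{t:resolution}
Let $\Psi$ be admissible, let $i\geqslant1$, and set $N=(i+1)(3i+2)/2$, $\psi=\bigoplus_{l=1}^iM_1(l)$ and $\varphi=\bigoplus_{l=1}^iM_2(l)$. Then
\[
\cdots\xra{\ \varphi\ }R^{N-1}\xra{\ \psi\ }R^{N-1}\xra{\ \varphi\ }R^{N-1}\xra{\left[\begin{smallmatrix}0\\ \psi\end{smallmatrix}\right]}R\oplus R^{N-1}\to D^i_{R|k}\to0
\]
is a graded free resolution, which is minimal if $e\geqslant3$. For the bracket series, the augmentation sends the first basis element to $1$, and the basis of the $l$th block to
\[
\frac1{n!}\,\Z_{n,X_q}\circ(\E+nb)_{l-n}\quad(n=l,l-1,\dots,1;\ q=1,2,3),\qquad\text{followed by }(\E)_l .
\]
\end{theorem}

\begin{proof}
Take the direct sum of $S_0=R$ and the resolutions in Proposition~\ref{p:resS}, and apply Theorem~\ref{t:split}.
\end{proof}

The generator $t^{l-n}\tilde X_q$ of $S_l$ has degree $w_q+na$, and $t^l$ has degree zero. Together with \eqref{e:degrees}, this determines all the twists.

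\begin{corollary}\label{c:betti}
If $e\geqslant3$, the graded Betti numbers of $D^i_{R|k}$ are given by
\[
\sum_{r,j}\beta^R_{r,j}(D^i_{R|k})\,s^ru^j=1+\frac1{1-s^2u^d}\sum_{n=1}^i\left(1+su^{d+na}+(i+1-n)\sum_{q=1}^3\Big(u^{w_q+na}+su^{d-w_q+(n-1)a}\Big)\right).
\]
\end{corollary}

\subsection{A set of generators of $D^i_{R|k}$}

\begin{theorem}\label{t:generators}
The operators $\E^r$ with $0\leqslant r\leqslant i$, together with the operators $\E^r\Z_{n,x_q}$ with $n\geqslant1$, $r\geqslant0$ and $r+n\leqslant i$, generate $D^i_{R|k}$. If $e\geqslant3$, they form a minimal generating set.
\end{theorem}

\begin{proof}
By \eqref{e:Op}, the symbols of the listed operators of order $l$ are nonzero scalar multiples of the generators $t^l$ and $t^{l-n}\tilde X_q$ of $S_l$. So the operators generate, by induction on $i$. There are $N$ of them, which for $e\geqslant3$ is the minimal number by Theorem~\ref{t:resolution}.
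\end{proof}

\begin{remark}
For the standard grading, write $h=h_1$ and $\phi=\phi_1$. Then $\cP_1(x)=0$, $\cP_2(x)=\phi x$ and $\cP_3(x)=h(\phi)x$. So $\Z_{1,x}=xh$, and
\begin{align*}
\Z_{2,x}&=x\Big(h^2+\frac{2\phi}{d-1}\,\E(\E+d-2)\Big),\\
\Z_{3,x}&=x\Big(\cP_3+\frac{6\phi}{d-1}\,h\circ(\E+b)_2-\frac{2h(\phi)}{(d-1)(d-2)}\,(\E)_3\Big).
\end{align*}
Expanding these expressions gives the operators $\mathcal H_{yz}$, $\mathcal A_x$ and $\Z_x$ of \cite{DJ}.
\end{remark}

\begin{remark}\label{r:double}
Suppose $e=2$, with the variables numbered as in \ref{c:weights}, and use the bracket series. By \eqref{e:degrees}, the only entries of $M_1(i)$ and $M_2(i)$ that can be units are the $(1,1)$ entries of the $\Phi_n$ with $n\geqslant1$. Applying the linear coefficient of $\Psi\Phi=tF\cdot\mathrm{id}$ to $\X$ gives $\X^T\Phi_1\X=F$, so the $(1,1)$ entry of $\Phi_1$ is a unit.

These entries therefore form an invertible triangular block of size $i-1$ in $M_1(i)$, in the rows belonging to $t^j\tilde X_1$ with $1\leqslant j<i$. Passing to its Schur complement gives the minimal resolution of $S_i$, whose free modules have rank $2i+2$. A minimal generating set of $D^i_{R|k}$ is obtained from Theorem~\ref{t:generators} by omitting the operators $\E^r\Z_{n,x_1}$ with $r\geqslant1$.
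\end{remark}

\section{Levels in the singularity category}\label{s:levels}

In this section $e\geqslant3$, and $\Psi$ is the Hessian series. By Propositions~\ref{p:mf} and~\ref{p:resS}, the factorization $\K_i$ represents $S_i$ up to a shift.

\subsection{Constructing homotopies}

\begin{chunk}\label{c:delta}
Write $K=K_0\oplus K_1\oplus K_2\oplus K_3$ for the exterior algebra on $Q^3$, and identify $K_2$ with $Q^3$ by the cross product. Then $\K_i=K\otimes k[t]/(t^i)$, and its differential $\delta$ is given by \eqref{e:AB}, with
\[
A\colon K_1\oplus K_3\to K_2\oplus K_0\qquad\text{and}\qquad B\colon K_2\oplus K_0\to K_1\oplus K_3 .
\]
The Koszul differential $\iota$ has components $\X$, $-[\X]$, $\X^T$, and $\K_1$ is the factorization in \ref{c:koszul} for $\g=H_0\X$. Let $\omega\colon K_3\to K_0$ be the identity of $Q$. Since $H$ has entries in $\m^{e-2}$, we read off the following from \eqref{e:AB}.
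\begin{enumerate}
\item The map $\delta-\iota$ sends $K_lt^j$ into summands whose index $(j,l)$ is lexicographically larger.
\item Each component of $\delta$ from $K_l$ to $K_{l'}$ has entries in $\m^{(3+l'-l)/2}$.
\item We have $\delta\equiv-t\omega$ modulo $\m$. If $e\geqslant4$, then $\delta\equiv\iota-t\omega$ modulo $\m^2$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:values}
If each basis element $\varepsilon$ of a free $Q$-module is assigned a real \emph{value} $\val\varepsilon$, set
\[
\val\Big(\sum g_\varepsilon\varepsilon\Big)=\min_\varepsilon\big(\operatorname{ord}_\m g_\varepsilon+\val\varepsilon\big).
\]
Fix $\lambda$, and give the basis of $K_lt^j$ the value $(1-\lambda)l$. By \ref{c:delta}(2), the differential of $\K_i$ raises values by at least $\lambda$ in two situations: when $\lambda=3/2$, and when $\lambda=1$ and $i=1$.
\end{chunk}

\begin{lemma}\label{l:homotopy}
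In either situation of \ref{c:values}, let $P$ be a factorization whose basis elements have positive values and whose differential raises values by at least $\lambda$. Then every closed map $\alpha\colon P\to\K_i$ that does not lower values has a nullhomotopy that lowers values by at most $\lambda$.
\end{lemma}

\begin{proof}
Let $\alpha_{j,l}\colon P\to K_lt^j$ be the lexicographically first nonzero component of $\alpha$. If $l=0$, its image lies in $\m K_0t^j$, because the values are positive. If $l>0$, the $(j,l-1)$ component of the equation $\delta\alpha=\pm\alpha\delta$ reads $\iota\alpha_{j,l}=0$, by \ref{c:delta}(1).

The Koszul complex is a linear resolution of $k$ for the grading by total degree. So in both cases $\alpha_{j,l}=\iota s$, for a map $s\colon P\to K_{l+1}t^j$ that lowers values by at most $\lambda$. Subtracting the boundary of $s$ from $\alpha$ preserves the hypotheses and removes all components of index at most $(j,l)$. This process stops after finitely many steps.
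\end{proof}

\begin{proposition}\label{p:three}
We have $\level(\K_i)\leqslant\min\{i,3\}$.
\end{proposition}

\begin{proof}
The powers of $t$ filter $\K_i$ with $i$ quotients equal to $\K_1$, so the level is at most $i$.

Let $G$ be the minimal free resolution of $\m^3$ over $Q$. It has length two, and its differentials are linear in the variables. Take $\lambda=3/2$, and give the basis of $G_r\otimes K_lt^j$ the value $3-(r+l)/2$, which is positive. The differential of $G\otimes\K_i$ raises values by at least $3/2$, and the map $G\otimes\K_i\to\K_i$ induced by $\m^3\subseteq Q$ does not lower values. By Lemma~\ref{l:homotopy}, this map is nullhomotopic. So $\K_i$ is a retract of its cone. The cone is $G'\otimes\K_i$ for a resolution $G'$ of $Q/\m^3$, and \eqref{e:loewy} applies.
\end{proof}

\begin{lemma}\label{l:ghost}
If $\level(M)\leqslant n$, then every closed map $\K_i\to M$ with entries in $\m^n$ is nullhomotopic.
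\end{lemma}

\begin{proof}
By Propositions~\ref{p:mf} and~\ref{p:resS}, we may replace $\K_i$ by a homotopy equivalent factorization $P$ whose differential has entries in $\m$. The functors $T_r(M)=\hh\Hom(P,\m^rM)$ are homological on the homotopy category, and there are natural maps $T_{r+1}\to T_r$ for $r\geqslant0$.

These maps vanish on $\K_1$: apply Lemma~\ref{l:homotopy} with $\lambda=1$, giving every basis element of $P$ the value $r+1$. So they vanish on all objects of level one. Induction on $n$, using the long exact sequences, shows that $T_{r+n}(M)\to T_r(M)$ is zero when $\level(M)\leqslant n$. Now take $r=0$.
\end{proof}

\subsection{A residue pairing}

\begin{chunk}\label{c:kappa}
Let $I=\hh^3_\m(Q)$ and $I_n=(0:_I\m^n)$. Let $\cC_i\subseteq\End_Q(\K_i)$ be the complex of $Q[t]$-linear endomorphisms. It is finite free over $Q$. It becomes acyclic after inverting any $x_p$, since $\partial\delta/\partial x_q$ is a nullhomotopy for $\partial F/\partial x_q$. The \v Cech complex therefore gives an odd isomorphism
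\[
\kappa\colon\hh(\cC_i\otimes I)\longrightarrow\hh(\cC_i),
\]
induced by the morphism $I\to Q[3]$ in the derived category of $Q$. By naturality, $\kappa$ commutes with reduction modulo $t$ and, up to sign, with composition with closed endomorphisms.

Suppose $Y$ is a cycle in $\cC_i\otimes I_n$, and let $G$ be a finite free resolution of $I_n$. Then $Y$ lifts to a cycle in $\cC_i\otimes G$. Hence $\kappa(Y)$ factors through a shift of $G\otimes\K_i$, which has level at most $n$ by \eqref{e:loewy}.
\end{chunk}

\begin{chunk}
Let $\operatorname{res}\colon I\to k$ take the coefficient of $(X_1X_2X_3)^{-1}$, and let $\operatorname{str}$ be the supertrace over $Q$. For $Y\in\End_Q(\K_i)\otimes I$ and $\alpha\in\End_Q(\K_i)$, put
\[
\langle Y,\alpha\rangle=\operatorname{res}\operatorname{str}(Y\alpha).
\]
This pairing descends to homology, where it is perfect by Matlis duality.

Let $\sigma\in\cC_i$ be the reduction modulo $t^i$ of $\partial\delta/\partial t$, the derivative being computed over $Q[[t]]$. It is odd, and it is closed because $\delta^2=F$ does not involve $t$.
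\end{chunk}

\begin{lemma}\label{l:residue}
\begin{enumerate}
\item For every $i\geqslant1$, the map $\sigma$ is not nullhomotopic in $\End_Q(\K_i)$.
\item If there is an odd cycle $Y\in\cC_i\otimes I_n$ with $\langle Y_0,\sigma_0\rangle\neq0$, then $\level(\K_i)\leqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider $i=1$. The algebra $\Lambda=\hh(\cC_1)\cong\Hom(\K_1,k)$ has dimension eight. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the basis of $K_1$ and $\iota_1,\iota_2,\iota_3$ the dual contractions. The maps $\iota_p-\sum_q(H_0)_{pq}(\varepsilon_q\wedge-)$ are closed and reduce to $\iota_p$ modulo $\m$. So reduction modulo $\m$ identifies $\Lambda$ with the exterior algebra on $\iota_1,\iota_2,\iota_3$. Since $\sigma_0\equiv-\omega$ modulo $\m$, the class of $\sigma_0$ spans the socle of $\Lambda$.

The pairing identifies $\hh(\cC_1\otimes I)$ with the $k$-dual of $\Lambda$. A functional generates this dual as a right $\Lambda$-module exactly when it is nonzero on the socle. As $\kappa$ is an isomorphism of right modules, for an odd cycle $Y_0$ we obtain
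\begin{equation}\label{e:unit}
\kappa(Y_0)\text{ is invertible}\iff\langle Y_0,\sigma_0\rangle\neq0 .
\end{equation}

(1) Choose $Y\in\cC_i\otimes I$ with $\kappa(Y)=\mathrm{id}$. Then $\kappa(Y_0)=\mathrm{id}$. A $Q[t]$-linear map is block triangular with $i$ equal diagonal blocks, so $\langle Y,\sigma\rangle=i\langle Y_0,\sigma_0\rangle$. This is nonzero by \eqref{e:unit}.

(2) By \eqref{e:unit}, $\kappa(Y)$ induces a homotopy equivalence on each quotient of the $t$-adic filtration. So it is a homotopy equivalence. By \ref{c:kappa}, $\K_i$ is then a retract of an object of level at most $n$.
\end{proof}

\subsection{The level of $D^i_{R|k}$}

\begin{proposition}\label{p:two}
If $e=3$, then $\level(\K_i)\leqslant2$.
\end{proposition}

\begin{proof}
Write $tH-[\X]\equiv\sum_pX_p\Phi^{(p)}$ modulo $\m^2$, where the $\Phi^{(p)}$ are matrices over $k[[t]]$. We look for a cycle of the form
\[
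Y=\sum_pY^{(p)}\otimes(X_pX_1X_2X_3)^{-1}\in\cC_i\otimes I_2,
\]
where each $Y^{(p)}\colon K_1\to K_2$ is a matrix over $k[[t]]$. The components $K_0\to K_1$ and $K_2\to K_3$ of $\delta$ have entries in $\m^2$, which kills $I_2$. So $Y$ is a cycle provided that $(Y^{(p)})$ lies in the kernel of
\[
\Theta\colon(Y^{(p)})\longmapsto\Big(\sum_p\Phi^{(p)}Y^{(p)},\ \sum_pY^{(p)}\Phi^{(p)}\Big).
\]

The map $\Theta$ takes values in the free $k[[t]]$-module of pairs of matrices with equal traces. We claim that it is onto this module at $t=0$. Under the trace form, a pair $(U,-V)$ of constant matrices annihilates the image exactly when $U[\X]=[\X]V$. This equation gives $[\X]V\X=0$, so $V$ is a scalar matrix, and then $U=V$. The annihilator is thus one-dimensional, which proves the claim. Hence $\Theta$ is a split surjection, and every element of its kernel at $t=0$ lifts to its kernel over $k[[t]]$.

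Let $F^{(3)}$ be the cubic part of $F$, as a polynomial in $\X$. Choose $\bc\in k^3$ with $F^{(3)}(\bc)\neq0$, and put $Y^{(p)}_0=c_p\,\bc\bc^T$. This lies in the kernel at $t=0$, because $[\bc]\bc=0$ and $\bc^T[\bc]=0$. Lift it to a cycle $Y$. The component $K_2\to K_1$ of $\sigma_0$ is $H_0$, and $\X^TH_0\X=F$, so
\[
\langle Y_0,\sigma_0\rangle=\pm\sum_pc_p\,\bc^T\,\frac{\partial H_0}{\partial X_p}\Big|_{\X=0}\,\bc=\pm F^{(3)}(\bc)\neq0 .
\]
Now apply Lemma~\ref{l:residue}(2).
\end{proof}

\begin{proposition}\label{p:lower}
If $i\geqslant2$, then $\level(\K_i)\geqslant2$. If $i\geqslant3$ and $e\geqslant4$, then $\level(\K_i)\geqslant3$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:ghost} and~\ref{l:residue}(1), it suffices to show that $\sigma$ is homotopic to a map with entries in $\m$, respectively in $\m^2$. Let $T$ be multiplication by $t$ on $k[t]/(t^i)$, and let $\pi_j$ be the projection onto $kt^j$.

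Suppose $i\geqslant2$. Let $U$ be the backward shift, given by $U(1)=0$ and $U(t^j)=t^{j-1}$ for $0<j<i$. Put $U'=\pi_0U$, so that $TU+U'T=1$. Let $s$ act as $U$ on $K_3\otimes k[t]/(t^i)$, as $-U'$ on $K_0\otimes k[t]/(t^i)$, and as zero elsewhere. Modulo $\m$,
\[
\delta s-s\delta\equiv-\omega\otimes(TU+U'T)\equiv\sigma .
\]

Now suppose $i\geqslant3$ and $e\geqslant4$. Modulo $\m^2$ we have $\delta\equiv\iota\otimes1-\omega\otimes T$ and $\sigma\equiv-\omega\otimes1$. Let $W$ send $t^2$ to the constant $i$ and the other powers of $t$ to zero, so that $TWT=i\pi_1$. The diagonal map $1-i\pi_1$ has trace zero. It therefore equals $TV-VT$ for a suitable weighted backward shift $V$. Consider the even maps
\[
s'=\mathrm{id}_K\otimes V,\qquad s''=-\mathrm{id}_{K_0}\otimes TW,\qquad s'''=\X^T\otimes W\quad\text{from $K_1$ to $K_3$}.
\]
Modulo $\m^2$, their boundaries are, respectively,
\[
-\omega\otimes(TV-VT),\qquad \X^T\otimes TW-\omega\otimes TWT,\qquad-\X^T\otimes TW,
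\]
where $\X^T$ now maps $K_1$ to $K_0$. The sum is $-\omega\otimes1\equiv\sigma$.
\end{proof}

\begin{theorem}\label{t:level}
For every $i\geqslant1$, we have $\level(D^i_{R|k})=\level(S_i)=\min\{i,e-1,3\}$.
\end{theorem}

\begin{proof}
The object $\K_i$ is nonzero, by Lemma~\ref{l:residue}(1). So the formula for $S_i$ follows from Propositions~\ref{p:three}, \ref{p:two} and~\ref{p:lower}. The level of a finite direct sum is the largest level of its summands, so Theorem~\ref{t:split} gives the formula for $D^i_{R|k}$.
\end{proof}

\appendix

\section{Identities}\label{s:identities}

\subsection{Cross products}
For column vectors $\bu,\bv$ and a symmetric $3\times3$ matrix $H$, we have $[\bu]\bu=0$ and
\begin{gather}
[\bu][\bv]=\bv\bu^T-(\bu^T\bv)\,\mathrm{id},\label{e:id1}\\
[H\bu]H=(\adj H)[\bu],\qquad H[H\bu]=[\bu]\adj H .\label{e:id2}
\end{gather}
The first is the triple product formula. The second is the rule $H\bu\times H\bv=(\adj H)(\bu\times\bv)$, together with its transpose.

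\subsection{Second derivatives in the standard graded case}
The next two identities also appear in \cite[Appendix~A]{DJ}. Substituting the Euler relations for $f_y$ and $f_z$ into $\{x,f_z\}=f_zf_{yz}-f_yf_{zz}$ gives
\begin{equation}\label{e:id3}
(d-1)\{x,f_z\}=x(f_{xz}f_{yz}-f_{xy}f_{zz})-y(f_{yy}f_{zz}-f_{yz}^2)=x\Delta_{12}-y\Delta_{11}.
\end{equation}
Now square the relation $(d-1)f_z=xf_{xz}+yf_{yz}+zf_{zz}$, and subtract $f_{zz}\sum_{p,q}x_px_qf_{x_px_q}=d(d-1)f_{zz}f$. In $R$ this gives
\begin{equation}\label{e:id4}
(d-1)^2f_z^2=2xy\Delta_{12}-x^2\Delta_{22}-y^2\Delta_{11}.
\end{equation}

\end{document}
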